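\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\uloc}{u_{\mathrm{loc}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title[Sharp localization for NLS with potential]{Sharp localization of mass
and energy for defocusing nonlinear Schr\"odinger equations with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
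We consider the defocusing nonlinear Schr\"odinger equation on the line, with a
power $p\ge5$ and a time-dependent short-range potential. Every solution that is
bounded in $H^1$ is the sum of a free wave and a remainder whose kinetic energy
does not spread. If the potential decays at least like $|x|^{-2}$, the kinetic
energy of the remainder in $|x|\ge R$ is asymptotically $O(R^{-2})$, and its
mass is confined to $|x|=o(t^{1/2})$. Both bounds are optimal, even for smooth
compactly supported potentials. For the mass-critical power $p=5$, the
decomposition and the localization of mass hold for all $L^2$ data.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the behavior as $t\to+\infty$ of large solutions of
\begin{equation}\label{NLS}
 i\partial_tu=-\Delta u+V(t,x)u+|u|^{p-1}u,\qquad t\ge0,\quad x\in\R,
\end{equation}
with a real potential $V$. Since $V$ may be attractive and may depend on time,
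part of the solution can fail to scatter, and spectral theory does not identify
that part. The problem is to separate it from the radiation and to determine how
far it can spread. We will use the hypotheses
\begin{gather}
 |V(t,x)|\le M\langle x\rangle^{-\sigma},\label{V0}\\
 |\partial_xV(t,x)|\le M\langle x\rangle^{-\sigma-1},\label{V1}\\
 \sup_{t\ge0}\|u(t)\|_{H^1}\le M.\label{H1}
\end{gather}

Under these hypotheses, with $p>5$ and $\sigma\ge2$, Soffer and Stewart
\cite[Theorem 2]{SS} obtained a decomposition $u=e^{it\Delta}u_++\uloc$ in which
the mass of $\uloc$ lies in $|x|\le t^{1/2+}$ and its kinetic energy lies in
$|x|\le t^{\max(1/3,1/\sigma)+}$. They conjectured that the energy does not
spread at all, and that the exponent $1/2$ is optimal in dimension one. We prove
both conjectures, find the sharp bounds, and include the power $p=5$.

\subsection{Related work}

\subsubsection{Weakly localized states}
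Decompositions of this type go back to Tao \cite{Tao04,Tao07}; see also Liu and
Soffer \cite{LS}. The closest result after \cite{SS} is that of Stewart and
Soffer \cite{StS} for the \emph{linear} equation on the line with $\sigma>2$.
They show that, up to an error vanishing in $\dot H^1$,
$\langle x\rangle^\theta\partial_x\uloc$ is bounded in $L^2$ for every
$\theta<1$. Their bound for the spreading of mass is again $t^{1/2+}$. Slowly
spreading bound states were constructed by Yafaev \cite{Ya} for a linear
time-dependent point interaction, and by Soffer and Wu \cite{SW} in high
dimensions. Our example rests on the same adiabatic mechanism.

\subsubsection{Exterior estimates}
Hassell, Jia and Wu \cite{HJW} prove Strichartz estimates and scattering in
spacetime cones in $\R^3$, assuming that the solution is small there. For
focusing mass-critical blow-up, Zhang \cite{Zh} proves exterior spacetime bounds
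where the local mass is small. Both papers propagate some frequencies from the
past and the others from the future, an idea of Enss \cite{En} that we also use.
Our exterior estimate needs no smallness. Kwak and Kwon \cite{KK} prove, for
radial mass-critical blow-up, convergence outside $|x|\le\eps\sqrt{T-t}$. This is
a finite-time counterpart of our bound on the mass. Like them, we exclude the
self-similar scale by unique continuation in the manner of \cite{KPV,IK}.

\subsection{Main results}

Solutions are understood to lie in $C_tL^2_x\cap L^6_{t,x}$ on compact time
intervals. Their mass is conserved. A potential that satisfies
\eqref{V0}--\eqref{V1} with $\sigma>2$ also does so with $\sigma=2$, so the
following theorem covers all $\sigma>1$.

\begin{thm}\label{main}
Let $p\ge5$ and $1<\sigma\le2$, and assume \eqref{V0} and \eqref{H1}. Then
$e^{-it\Delta}u(t)$ converges weakly in $H^1$ to some $u_+$, and
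$\uloc(t)=u(t)-e^{it\Delta}u_+$ has the following properties.
\begin{enumerate}
\item[(a)] $\displaystyle\lim_{A\to\infty}\limsup_{t\to\infty}
 \|\uloc(t)\|_{L^2(|x|\ge At^{1/\sigma})}=0$.
\item[(b)] If $\sigma=2$, then
 $\displaystyle\lim_{t\to\infty}\|\uloc(t)\|_{L^2(|x|\ge\eps\sqrt t)}=0$
 for every $\eps>0$.
\item[(c)] If \eqref{V1} also holds, there is $C=C(p,\sigma,M)$ such that
\[
 \limsup_{t\to\infty}\|\partial_x\uloc(t)\|_{L^2(|x|\ge R)}\le CR^{1-\sigma}
 \qquad\text{for all }R\ge1.
\]
\end{enumerate}
If $p=5$, the weak limit exists in $L^2$ and \textup{(a)}, \textup{(b)} hold for
every solution with $u(0)\in L^2$, without \eqref{H1}.
\end{thm}

For $\sigma\ge2$, neither the scale $o(\sqrt t)$ nor the rate $R^{-1}$ can be
improved.

\begin{thm}\label{sharp}
Let $p\ge5$.
\begin{enumerate}
\item[(i)] Given a positive function $\varrho(t)=o(\sqrt t)$, there are a smooth
potential supported in $|x|\le1$ and a nonzero solution, satisfying
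\eqref{V0}--\eqref{H1}, such that $u_+=0$ and
\[
 \liminf_{t\to\infty}\|u(t)\|_{L^2(|x|\le\varrho(t))}=0,\qquad
 \lim_{t\to\infty}\|u(t)\|_{L^2(|x|\le t^\kappa)}=0
 \quad\text{for all }\kappa<\tfrac12 .
\]
\item[(ii)] There are $M,c>0$ such that, for every large $R$, some smooth
time-independent potential supported in $|x|\le1$ and some solution satisfy
\eqref{V0}--\eqref{H1} with $\sigma=2$, while
$\liminf_{t\to\infty}\|\partial_x\uloc(t)\|_{L^2(|x|\ge R)}\ge c/R$.
\end{enumerate}
\end{thm}

\begin{rmk}
The proof of Theorem~\ref{main} remains valid if the nonlinearity is deleted.
Parts (b) and (c) thus also sharpen the linear bounds $t^{1/2+}$ and $R^{-1+}$
of \cite{StS}.
\end{rmk}

\begin{rmk}
For $V=0$, applying (a) to $u$ and to a Galilean boost of $u$ shows that $u$
scatters in $L^2$. The theorem is therefore false for $p\le3$ \cite{Ba}. We do
not settle the range $3<p<5$, where, to our knowledge, scattering for unweighted
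data is open even when $V=0$. We also make no claim of optimality for $\sigma<2$.
\end{rmk}

\subsection{Difficulties and a sketch of the proof}

The exterior Morawetz estimates of \cite{SS} are not scale invariant, and they
lose a power of $t$. We replace them by a scale-invariant Strichartz bound on
regions $x\ge R+v|t-t_0|$. If this bound failed, the region would contain many
concentrated profiles, each solving the equation without potential. We show that
every such profile carries a definite amount of mass, either inward at the
initial time or outward at the final time. Conservation of mass then limits
their number. This is a Schr\"odinger analogue of the channels of energy of
Duyckaerts, Kenig and Merle \cite{DKM}.

The same rigidity shows that, at late times, the nonlinearity has little effect
on incoming and outgoing waves far from the origin. Parts (a) and (c) follow.
For (b) we rescale by $\sqrt t$. After a pseudoconformal transformation the limit
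vanishes on a half-line at two different times, so it is zero.

\section{Preliminaries}

\subsection{Definitions}

We write $\cL=i\partial_t+\Delta$, $D=-i\partial_x$ and $S(t)=e^{it\Delta}$. The
free wave with data $\psi$ is $S\psi$. For $\zeta\in[-\infty,\infty]$,
$P_{>\zeta}$ and $P_{<\zeta}$ are the sharp Fourier projections. Fix a smooth
nondecreasing $\chi_0$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$,
with $\chi_0(3-r)=1-\chi_0(r)$. Constants may depend on $p,\sigma,M$. We pass to
subsequences without comment.

By reflection it suffices to work on the right half-line. Let $\cS(M)$ be the
class of solutions of \eqref{NLS}, with any bounded real potential, such that
\[
 |V(t,x)|\le Mx^{-\sigma}\ \text{ for }x>0,\qquad \|u(t)\|_2\le M,\qquad
 \|u(t)\|_{H^1}\le M\ \text{ if }p>5 .
\]
If $p>5$, then $|u|\le M$. So in all cases $\cL u=Vu+F(u)$, with
$F(z)=\min(|z|,M)^{p-5}|z|^4z$. Let $\cN$ be the set of functions
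$H(z)=h(|z|)z$, with $h$ real, such that
\[
 |H(z)-H(z')|\le B(|z|^4+|z'|^4)|z-z'|,
\]
where $B$ is fixed so that $F\in\cN$. This set is compact under locally uniform
convergence.

A \emph{frame} $g$, with center $(t_*,x_*)$, scale $\lambda>0$ and frequency
$\xi$, acts by
\[
 (gu)(s,y)=\lambda^{1/2}e^{-i(\lambda\xi y+\lambda^2\xi^2s)}
 u(t_*+\lambda^2s,\ x_*+2\xi\lambda^2s+\lambda y),
\]
up to a constant phase. Frames form a group. We have $\cL g=\lambda^2g\cL$, and
$g$ and $\lambda^2g$ are isometries of $L^6(\R^2)$ and $L^{6/5}(\R^2)$
respectively. A frame sends a frequency $\zeta$ to $\lambda(\zeta-\xi)$ and a
nonlinearity $H\in\cN$ to $\lambda^{5/2}H(\lambda^{-1/2}\cdot)\in\cN$. The
formula $g(S\psi)=S(g\psi)$ defines a unitary action on $L^2(\R)$. Every sequence
of frames has a subsequence that either converges or tends to zero in the weak
operator topology of $L^2(\R)$; see \cite[\S4]{KV}.

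The spacetime regions that we view in a sequence of frames will be convex. Along
a subsequence, their indicator functions therefore converge almost everywhere to
that of a convex set.

\subsection{Dispersive estimates}

Let $\cX=L^\infty_tL^2_x\cap L^4_tL^\infty_x$, which embeds in $L^6_{t,x}$ and in
$L^5_tL^{10}_x$. Define
\[
 \cG_\zeta f(t)=i\int_t^\infty S(t-s)P_{>\zeta}f(s)\,ds
 -i\int_{-\infty}^tS(t-s)P_{<\zeta}f(s)\,ds .
\]
By the Strichartz estimates and the $L^{6/5}$ boundedness of the Hilbert
transform,
\begin{equation}\label{str}
 \|S\psi+\cG_\zeta f\|_{\cX}\lesssim\|\psi\|_2+\|f\|_{L^{6/5}+L^1_tL^2_x}
\end{equation}
uniformly in $\zeta$. If $Z\in C_tL^2_x$ and $\cL Z=f\in L^{6/5}(\R^2)$, the
limits $Z_\pm=\lim_{t\to\pm\infty}S(-t)Z(t)$ exist, and Duhamel's formula gives
\begin{equation}\label{feyn}
 Z=S(P_{>\zeta}Z_++P_{<\zeta}Z_-)+\cG_\zeta f .
\end{equation}

For $t>0$ and $\gamma\ge0$, let
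$k_\gamma(t,z)=\frac1{2\pi}\int_0^\infty e^{-izr-itr^2-2t\gamma r}\,dr$. The
kernel of $S(t)P_{<0}$ is $k_0$, and that of $S(-t)P_{>0}$ is $\overline{k_0}$.
Uniformly in $\gamma$,
\begin{equation}\label{ker}
 |k_\gamma(t,z)|\lesssim t^{-1/2},\qquad
 |\partial_z^jk_\gamma(t,z)|\lesssim z^{-1-j}\quad(z>0,\ j=0,1).
\end{equation}
The first bound is van der Corput's lemma. The second follows by rotating the
contour to $e^{-i\pi/4}\R_+$.

\begin{lemma}\label{compact}
Suppose $\psi_n\wto\psi$ in $L^2$, $f_n\wto f$ in $L^{6/5}$, and
$\zeta_n\to\zeta\in[-\infty,\infty]$. Then $z_n=S\psi_n+\cG_{\zeta_n}f_n$
converges to $Z=S\psi+\cG_\zeta f$ in $L^2_\loc(\R^2)$. If moreover
$f_n=\one_{\Omega_n}H_n(z_n)+o_{L^{6/5}}(1)$, where
$\one_{\Omega_n}\to\one_\Omega$ a.e.\ and $H_n\to H$ in $\cN$, then
$f=\one_\Omega H(Z)$.
\end{lemma}
\begin{proof}
Weak convergence holds because $P_{>\zeta_n}\to P_{>\zeta}$ strongly on $L^6$.
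Local smoothing and the Christ--Kiselev lemma bound $z_n$ in
$L^2_tH^{1/2}_{\loc}$, and $\partial_tz_n$ is locally bounded in
$L^{6/5}_tH^{-2}_x$. The Aubin--Lions lemma gives strong convergence. The last
assertion follows from almost everywhere convergence.
\end{proof}

\subsection{Other preliminaries}

We use two known results.

\begin{thm}[Inverse Strichartz inequality \cite{CK,KV}]\label{inv}
If $\|h_n\|_2\le K$ and $\|Sh_n\|_{L^6}\ge\eps>0$, there are a subsequence and
frames $g_n$ such that $g_nh_n\wto h$ with $\|h\|_2\ge c(K,\eps)>0$.
\end{thm}

\begin{thm}[Dodson \cite{Do}, Nakanishi \cite{Na}]\label{black}
Let $U$ solve \eqref{NLS} with $V=0$ on an interval $J$. Suppose that
$\|U\|_{L^\infty L^2}\le M$ if $p=5$, and that $\|U\|_{L^\infty H^1}\le M$ if
$p>5$. Then $\|U\|_{L^6(J\times\R)}\le C(p,M)$.
\end{thm}

For $p>5$, this uniform bound also follows from the interaction Morawetz
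estimate \cite{PV}, which controls $U$ in $L^6_tL^\infty_x$, and the Strichartz
estimates. We need the following dual form of Theorem~\ref{inv}.

\begin{lemma}\label{conc}
Suppose $\|f_n\|_{L^{6/5}},\|\psi_n\|_2\le K$ and
$|\langle f_n,S\psi_n\rangle|\ge\eps$. Along a subsequence there are frames with
$\lambda_n^2g_nf_n\wto f$ and $\|f\|_{L^{6/5}}\ge c(K,\eps)>0$. If $\hat\psi_n$
is supported in $|\xi|\ge v_n$, we can arrange that
$v_n=O(|\xi_n|+\lambda_n^{-1})$.
\end{lemma}
\begin{proof}
Put $h_n=\one_{|D|\ge v_n}\int S(-t)f_n\,dt$, with $v_n=0$ for the first
assertion. Then $\eps/K\le\|h_n\|_2\lesssim K$ and
$\|h_n\|_2^2=\langle f_n,Sh_n\rangle\le K\|Sh_n\|_{L^6}$. Theorem~\ref{inv} gives
$g_nh_n\wto h$ with $\|h\|_2\ge c$. The function $h$ is a Fourier projection of
$\int S(-t)f\,dt$, so $\|f\|_{L^{6/5}}\gtrsim c$. The Fourier transform of
$g_nh_n$ vanishes on $\{\eta:|\xi_n+\eta/\lambda_n|<v_n\}$. As $h\ne0$, these
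intervals cannot exhaust $\R$, which proves the bound on $v_n$.
\end{proof}

In particular, the lemma applies to $f_n=\one_{\Omega_n}|y_n|^4y_n$, with
$\eps=\eta^6/2$, whenever
\begin{equation}\label{near}
 \|y_n\|_{L^6(\Omega_n)}=\eta,\qquad
 \|y_n-S\psi_n\|_{L^6(\Omega_n)}\le\eta/2 .
\end{equation}

\section{Propagation estimates}

\subsection{Solutions without radiation}

\begin{prop}\label{rigid}
Let $H\in\cN$, $\zeta\in[-\infty,\infty]$, and let $J$ be a time interval. If
$Z\in L^6(\R^2)$ and $Z=\cG_\zeta(\one_JH(Z))$, then $Z=0$.
\end{prop}
\begin{proof}
We have $P_{>\zeta}Z_+=P_{<\zeta}Z_-=0$, and the mass of $Z$ is conserved. This
settles the case $\zeta=\pm\infty$. Otherwise a Galilean boost reduces us to
$\zeta=0$.

We first show that $Z$ has finite momentum. Let $Z^h(t,x)=Z(t,x+h)$. Then
\begin{equation}\label{diff}
 Z^h-Z=\cG_0f_h,\qquad |f_h|\le B(|Z|^4+|Z^h|^4)|Z^h-Z| .
\end{equation}
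Suppose that $\|Z^{h_n}-Z\|_{L^6}/|h_n|\to\infty$ for some $h_n\to0$. Then
$y_n=(Z^{h_n}-Z)/\|Z^{h_n}-Z\|_{L^6}$ tends to zero as a distribution, and hence
in $L^2_\loc$ by Lemma~\ref{compact}. Since $|Z^{h_n}|^4\to|Z|^4$ in $L^{3/2}$
and $y_n$ is bounded in $L^6$, it follows that
$(|Z|^4+|Z^{h_n}|^4)y_n\to0$ in $L^{6/5}$. Now \eqref{diff} and \eqref{str} give
$\|y_n\|_{L^6}\to0$, which is absurd.

Thus $\|f_h\|_{L^{6/5}}=O(|h|)$, so $\partial_x(\one_JH(Z))\in L^{6/5}$. Hence
$\partial_xZ\in\cX$, and $Z$ scatters in $H^1$. The momentum is conserved,
because $\operatorname{Re}(H(Z)\partial_x\overline Z)$ is an $x$-derivative.
Therefore
\[
 0\ge\int\xi|\hat Z_+|^2\,d\xi=\int\xi|\hat Z_-|^2\,d\xi\ge0 .
\]
This forces $Z_+=0$, and so $Z=0$.
\end{proof}

\begin{cor}\label{channel}
For $0<\delta\le K$ there is $c>0$, independent of $H\in\cN$, $\zeta$ and $J$,
such that $\|\psi\|_2\ge c$ whenever
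\[
 Z=S\psi+\cG_\zeta(\one_JH(Z)),\qquad \delta\le\|Z\|_{L^6(J\times\R)}\le K .
\]
\end{cor}
\begin{proof}
Suppose there are such $Z_n$ with $\psi_n\to0$. They are bounded in $\cX$. Choose
a subinterval of $J_n$ on which $Z_n$ has $L^6$ norm $\eta$, with $\eta$ small
and fixed. By Duhamel's formula, $Z_n$ is within $C\eta^5$ of a free wave there,
so \eqref{near} holds. Lemmas~\ref{conc} and~\ref{compact} give frames in which
$Z_n$ has a nonzero limit $Z=\cG_\zeta(\one_JH(Z))$, for some $\zeta,J,H$. This
contradicts Proposition~\ref{rigid}.
\end{proof}

\subsection{Linear estimates on a half-line}

The next lemma is a version of \eqref{feyn} that uses the equation only to the
right of a line.

\begin{lemma}\label{rep}
Let $I=[\alpha,\beta]$ and $X(t)=x_0+2\zeta t$. Let $d$ be a positive affine
function on $I$ with $\theta=\int_Id^{-2}\,dt\le1$, and put
$\chi=\chi_0(3+(x-X)/d)$. Suppose that $y\in C(I;L^2)$, $\|y(t)\|_2\le M$ and
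$\cL y=f\in L^{6/5}+L^1_tL^2_x$. Then there is $\psi$ with $\|\psi\|_2\le2M$ such
that
\[
 |y-S\psi-\cG_\zeta(\one_I\chi f)|\lesssim(x-X(t))^{-1/2}
 \qquad(t\in I,\ x>X(t)).
\]
On $\{t\in I,\ x>X+d\}$ this error is $O(\theta^{1/6})$ in
$L^6\cap L^4_tL^\infty_x$.
\end{lemma}
\begin{proof}
By a boost and a translation we may take $X=0$. With
$\psi=P_{>0}S(-\beta)(\chi y)(\beta)+P_{<0}S(-\alpha)(\chi y)(\alpha)$, Duhamel's
formula on $I$ reads
\[
 \chi y=S\psi+\cG_0\bigl(\one_I
 [\chi f+(i\chi_t-\chi_{xx})y+2\partial_x(\chi_xy)]\bigr).
\]
The functions $(i\chi_t-\chi_{xx})y$ and $\chi_xy$ are supported in $[-2d,-d]$.
Their $L^1_x$ norms are $O(|d'|d^{-1/2}+d^{-3/2})$ and $O(d^{-1/2})$. By
\eqref{ker}, their contribution at $x>0$ is at most a constant times
\[
 \int_I\frac{|d'|d^{-1/2}+d^{-3/2}}{x+d}\,ds
 \le\int_0^\infty\frac{dr}{r^{1/2}(x+r)}+\theta x^{-1/2}\lesssim x^{-1/2}.
\]
The last assertion follows by integration.
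\end{proof}

For $t_0\ge0$ and $R,v>0$, set
\[
 \ell(t)=R+v|t-t_0|,\qquad
 \Gamma=\Gamma(t_0,R,v)=\{t\ge0,\ x\ge\ell(t)\},\qquad
 A(R,v)=v\min(R,R^{\sigma-1}).
\]
We call $\Gamma$ a \emph{cone}. For potentials as in $\cS(M)$,
\begin{equation}\label{thin}
 \int_\R\ell^{-2}\,dt+\|V\|_{L^1_tL^\infty_x(\Gamma)}\lesssim A(R,v)^{-1}.
\end{equation}
The operators $\Pi_\pm=\chi_0(\pm D/2v)\one_{x\ge4R}$ produce outgoing and
incoming waves. These stay in $\Gamma$ after and before the time $t_0$,
respectively.

\begin{lemma}\label{enss}
Let $vR\ge1$, $\chi=\chi_0(x/\ell(t))$, $\|\phi\|_2\le1$ and
$\Phi(t)=S(t-t_0)\Pi_\pm\phi$. Let $\pm(t_1-t_0)\ge0$, and let $I$ be the
interval between $t_0$ and $t_1$. Then
$\|(1-\chi)\Phi(t)\|_2\lesssim(v\ell(t))^{-1}$ on $I$. If $y\in C(I;L^2)$ and
$\cL y=f\in L^{6/5}+L^1_tL^2_x$, then
\begin{equation}\label{dual}
 \Bigl|\bigl[\langle\chi y,\Phi\rangle\bigr]_{t_0}^{t_1}
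 +i\int_{t_0}^{t_1}\langle\chi f,\Phi\rangle\,dt\Bigr|
 \lesssim\int_I\ell^{-2}\|y(t)\|_{L^2(x\ge\ell)}\,dt .
\end{equation}
\end{lemma}
\begin{proof}
By time reversal we may take the sign $+$. Let $\tau=t-t_0$, $x\le2\ell$ and
$x'\ge4R$, and put
\[
 \rho=4v\tau+x'-x=2\ell+(x'-4R)+(2\ell-x).
\]
For $\xi\ge2v$, the derivative of the phase $\tau\xi^2-(x-x')\xi$ is at least
$\max(\rho,\tau\xi)$. Three integrations by parts bound the kernel of
$\partial_x^jS(\tau)\chi_0(D/2v)$ by $Cv^{1+j}(v\rho)^{-3}$, for $j=0,1$. Taking
Hilbert--Schmidt norms gives
$\|\partial_x^j\Phi\|_{L^2(x\le2\ell)}\lesssim v^j(v\ell)^{-1}$. This proves the
first claim, and shows that $\|\cL(\chi\Phi)\|_2\lesssim\ell^{-2}$. Now integrate
\[
 \partial_t\langle y,\chi\Phi\rangle
 =-i\langle f,\chi\Phi\rangle+i\langle y,\cL(\chi\Phi)\rangle .\qedhere
\]
\end{proof}

\subsection{An exterior Strichartz estimate}

\begin{thm}\label{ext}
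There are $A_0,K_0$ such that $\|u\|_{\cX(\Gamma)}\le K_0$ for all $u\in\cS(M)$
and all cones with $A(R,v)\ge A_0$. Moreover, if $u_n\in\cS(M)$ and
$A(R_n,v_n)\to\infty$, then $g_n(\one_{\Gamma_n}u_n)$ is precompact in
$L^2_\loc(\R^2)$ for any frames $g_n$.
\end{thm}
\begin{proof}
It suffices to bound the $L^6$ norm. Indeed, we can then apply Lemma~\ref{rep} on
either side of $t_0$, with $X=3\ell/4$ and $d=\ell/4$, using the $L^6$ bound on
$\Gamma(t_0,R/4,v/4)$. Both assertions follow from \eqref{str}, \eqref{thin} and
Lemma~\ref{compact}.

Let $K$ be a large constant. Suppose that there are solutions $u_n$, cones with
$A_n=A(R_n,v_n)\to\infty$, and compact intervals $I^0_n\subset[0,\infty)$ on one
side of $t_{0,n}$, such that the integral of $|u_n|^6$ over
$\Gamma_n\cap\{t\in I_n^0\}$ exceeds $K$. We will bound $K$ in terms of
$p,\sigma,M$.

\emph{Step 1: choice of a region.} We use a doubling argument, as in \cite{PQS}.
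Dropping the index $n$, define for $1/2\le a\le1$
\[
 h(a)=\inf\Bigl\{\int_I\ell^{-2}\,dt:\ I\subset I^0\text{ an interval},\
 \int_I\int_{x>a\ell}|u|^6\ge K\Bigr\}.
\]
This function is nondecreasing, and $0<h(1/2)\le h(1)\le1/A$. Let
$m=\lfloor A^{1/8}\rfloor$. Starting from $a=1$, replace $a$ by
$a'=a-m^2\sqrt{h(a)}$ as long as $h(a')<h(a)/4$. The total decrease is at most
$2m^2A^{-1/2}<1/2$, so the process stops. We obtain $1/2\le a'<a\le1$ with
$h(a')\ge h(a)/4$.

Choose an interval $I$ as in the definition of $h(a)$, with
$\int_I\ell^{-2}\le2h(a)$. Splitting $I$ into nine pieces gives
$\int_I\int_{x>a'\ell}|u|^6\le9K$. Divide $[a',a]$ into $m$ intervals of length
$4c=m\sqrt{h(a)}$. For one of them, say $[b-2c,b+2c]$, the set where $t\in I$ and
$x/\ell$ lies in that interval contributes at most $9K/m$. Put $X=b\ell$ and
$d=c\ell$. Restoring the index, and writing
$\Omega_n=\{t\in I_n,\ x>X_n+d_n\}$, we have
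\begin{equation}\label{pick}
 K\le\|u_n\|_{L^6(\Omega_n)}^6\le9K,\qquad
 \|u_n\|_{L^6(t\in I_n,\,|x-X_n|<2d_n)}\to0,\qquad
 \int_{I_n}d_n^{-2}\,dt\to0 .
\end{equation}
Also $X_n-2d_n\ge\ell_n/2$, so the potential is negligible by \eqref{thin}.
Lemma~\ref{rep} now gives $\psi_n$, with $\|\psi_n\|_2\le2M$, such that
\begin{equation}\label{zn}
 \|u_n-z_n\|_{L^6(\Omega_n)}\to0,\qquad
 z_n=S\psi_n+\cG_{\zeta_n}(\one_{\Omega_n}F(u_n)).
\end{equation}
The same holds for any subintervals of $I_n$, with other $\psi_n$.

\emph{Step 2: extraction of profiles.} Fix a small $\eta$. Cutting in time, we
find $\lfloor K\eta^{-6}\rfloor$ disjoint slabs $\Omega_n^j\subset\Omega_n$ on
each of which $u_n$ has $L^6$ norm $\eta$. By \eqref{zn} for the slab and
\eqref{str}, condition \eqref{near} holds on $\Omega^j_n$. Lemma~\ref{conc}
supplies frames $g_n^j$.

Fix $j$ and pass to the limit in this frame: $g_n^j\psi_n\wto\psi^j$,
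$g_n^jz_n\to Z^j$, and the sets $\Omega_n$, $\Omega_n^j$ tend to $\Omega$,
$\Omega^j$. By Lemmas~\ref{compact} and~\ref{conc},
\[
 Z^j=S\psi^j+\cG_\zeta(\one_\Omega H(Z^j)),\qquad
 \|Z^j\|_{L^6(\Omega^j)}\ge\delta,
\]
where $\delta>0$ does not depend on $K$.

We claim that $\Omega=J\times\R$ for an interval $J$. In the frame, $\Omega_n$ is
a set $\{s\in J_n,\ y>b_n(s)\}$ with $b_n$ affine. Along a subsequence, either
$b_n(s)\to\pm\infty$ for all but at most one $s$, which proves the claim, or
$b_n$ converges to an affine function. In the second case, consider the strip
$\{b_n<y<b_n+d_n/\lambda_n\}$. The last condition in \eqref{pick} is scale
invariant, so the width of the strip tends to infinity in measure, and the strip
converges to all of $\Omega$. The second condition in \eqref{pick} then gives
$Z^j=0$ on $\Omega$, a contradiction.

Next, $\|Z^j\|_{L^6(J\times\R)}\le K_1$, with $K_1$ independent of $K$. Indeed,
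$\|Z^j(s)\|_2\le M$ on $J$ by Fatou's lemma. If $p=5$, Theorem~\ref{black}
applies. If $p>5$ and $\lambda_n\to\infty$, then $H=0$ and $Z^j$ is a free wave.
If $p>5$ and $\lambda_n$ is bounded, then the $H^1$ bound on $u_n$ and the fact
that $Z^j\ne0$ force $\lambda_n^{-1}$ and $\xi_n$ to be bounded. Undoing the
limiting scaling and boost, we can again apply Theorem~\ref{black}.

Corollary~\ref{channel} now gives $\|\psi^j\|_2\ge c_1$, with $c_1>0$ independent
of $K$.

\emph{Step 3: counting.} Call $j$ and $k$ equivalent if $g_n^k(g_n^j)^{-1}$
converges. In that case $Z^j$ has $L^6$ norm at least $\delta$ on the limit of
$\Omega_n^k$ in the frame $g_n^j$. These limits are disjoint subsets of
$J\times\R$, so each class has at most $(K_1/\delta)^6$ elements. For
inequivalent indices, the functions $(g_n^j)^{-1}\psi^j$ are asymptotically
orthogonal. Bessel's inequality for $\psi_n$ shows that there are at most
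$4M^2/c_1^2$ classes. Hence
$\lfloor K\eta^{-6}\rfloor\le4M^2c_1^{-2}(K_1/\delta)^6$, which is false for
large $K$.
\end{proof}

\section{Construction of the free channel}

\subsection{The scattering state}

Let $u$ be as in Theorem~\ref{main}, and let $\hat\phi\in C_c^\infty(4v,\infty)$
for some $v>0$. With $R=vt_0$, stationary phase gives
$\Pi_+S(t_0)\phi=S(t_0)\phi+o_{L^2}(1)$ as $t_0\to\infty$. By Lemma~\ref{enss}
and \eqref{thin}, uniformly in $t_1\ge t_0$,
\[
 |\langle u(t_1),S(t_1)\phi\rangle-\langle u(t_0),S(t_0)\phi\rangle|
 \lesssim_\phi\|u\|^5_{L^6(t\ge t_0,\,x\ge vt)}+o(1).
\]
By Theorem~\ref{ext}, the norm on the right is finite for large $t_0$, so it
tends to zero. Negative frequencies are treated by reflection. By density,
$S(-t)u(t)\wto u_+$ in $L^2$, and under \eqref{H1} the convergence is weak in
$H^1$.

From now on we consider only members of $\cS(M)$ for which this weak limit
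exists. We write $u_0=u(0)$ and $w=u-Su_+$. We call a time $T\ge0$
\emph{$A$-late} for $u$ if
\[
 \|Su_0\|_{L^6(t\ge T)}+\|Su_+\|_{L^6(t\ge T)}\le1/A .
\]
All sufficiently large times are $A$-late.

\subsection{The interaction at late times}

\begin{prop}\label{small}
For each $\eps>0$ there is $A=A(\eps,p,\sigma,M)$ with the following property.
Suppose that $u\in\cS(M)$, that $A(R,v)\ge A$, and that $T$ is $A$-late. If
$\Phi$ is a free wave with $\|\Phi(0)\|_2\le1$ and frequencies in $|\xi|\ge v$,
then
\[
 \bigl\|(|V|+|u|^4)\Phi\bigr\|_{L^1_tL^2_x(\Gamma\cap\{t\ge T\})}\le\eps .
\]
\end{prop}
\begin{proof}
The potential is controlled by \eqref{thin}. On $\Gamma^T=\Gamma\cap\{t\ge T\}$,
H\"older's inequality and Theorem~\ref{ext} give
\[
 \||u|^4\Phi\|_{L^1L^2}\le\|u\|_{L^5L^{10}}^3\|u\Phi\|_{L^2L^\infty}^{2/5}
 \|u\Phi\|_{L^3}^{3/5}\lesssim\|u\Phi\|_{L^3}^{3/5}.
\]
So if the proposition fails, there are sequences with $A_n\to\infty$ and
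$\|u_n\Phi_n\|_{L^3(\Gamma_n^T)}\ge c>0$. Apply Lemma~\ref{conc} to
$f_n=\one_{\Gamma_n^T}|u_n|^3|\Phi_n|\Phi_n$. We obtain frames, with
$v_n=O(|\xi_n|+\lambda_n^{-1})$, in which $\one_{\Gamma_n^T}u_n$ does not tend to
zero locally in measure.

\emph{Step 1: the limit.} Let $v_n'=v_nA_n^{-1/2}$, and let
$\Gamma_n'=\Gamma(t_{0,n},R_n/8,v_n')$, with boundary $x=\ell_n'(t)$. Then
$A(R_n/8,v_n')\to\infty$ and $\ell_n'\le\ell_n/8$ for large $n$. By
Theorem~\ref{ext}, $g_n(\one_{\Gamma_n'}u_n)\to U$ in $L^2_\loc$, and $U$ is
nonzero on the limit of the sets $\Gamma_n^T$. We recenter the frames at an
interior point of this limit, chosen so that $U\not\equiv0$ on each of $\{s>0\}$
and $\{s<0\}$. The centers $(t_n,x_n)$ then lie in $\Gamma_n^T$. Since
$t_n\ge T_n$ and $T_n$ is $A_n$-late,
\begin{equation}\label{nodata}
 g_nu_{n,0}\wto0,\qquad g_nu_{n,+}\wto0 .
\end{equation}

Put $\alpha=\lim(-t_n/\lambda_n^2)\in[-\infty,0)$ and
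$\zeta=\lim(-\lambda_n\xi_n)\in[-\infty,\infty]$. In the frame, the curve
$x=4\ell_n'(t)$ is a graph $y=b_n(s)$, where
\begin{equation}\label{slope}
 b_n(0)\le-\frac{x_n}{2\lambda_n},\qquad
 b_n'=-2\lambda_n\xi_n+O(\lambda_nv_n'),\qquad
 \lambda_nv_n'=o(1+\lambda_n|\xi_n|).
\end{equation}
If $\zeta$ is finite, then $x_n/\lambda_n\gtrsim R_nv_n\to\infty$, and we set
$J=(\alpha,\infty)$. If $\zeta=-\infty$ we set $J=(0,\infty)$, and if
$\zeta=+\infty$ we set $J=(\alpha,0)$. In each case $b_n\to-\infty$ locally
uniformly on $J$.

It follows that $U\in L^\infty L^2\cap L^6$ solves $\cL U=H(U)$ on $J\times\R$,
for some $H\in\cN$. Extend $U|_J$ by the free flow to a nonzero solution
$Z\in C_tL^2_x\cap L^6$ of $\cL Z=\one_JH(Z)$. The equation makes the pairings of
$g_nu_n$ with test functions in $y$ locally equicontinuous on $J$. Hence
$(g_nu_n)(s)\wto Z(s)$ for every $s\in J$.

\emph{Step 2: the limit has no radiation.} Suppose $\zeta<\infty$. Let
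$\hat\phi\in C_c^\infty(\zeta,\infty)$, $\Psi_n=g_n^{-1}S\phi$ and
$t_n^*=t_n+\lambda_n^2$. We use Lemma~\ref{enss}, with the sign $+$, on the cone
$\Gamma(t_n^*,\ell_n'(t_n^*),v_n')\subset\Gamma_n'$.

In the frame, the two factors of $\Pi_+$ equal one for $y\ge b_n(1)$ and for
frequencies above $\lambda_n(4v_n'-\xi_n)$. These thresholds tend to $-\infty$
and to $\zeta$, so $\Pi_+\Psi_n(t_n^*)=\Psi_n(t_n^*)+o_{L^2}(1)$. The slope
computation in \eqref{slope} shows that the cutoff $\chi$ tends to $1$ on
$\{s\ge1\}$. Thus the rescaled $\chi F(u_n)$ converges weakly to $H(Z)$ in
$L^{6/5}(s\ge1)$. In \eqref{dual}, let $t_1\to\infty$ and then $n\to\infty$. By
\eqref{thin} and \eqref{nodata},
\[
 \langle Z_+,\phi\rangle=\langle Z(1),S(1)\phi\rangle
 -i\int_1^\infty\langle H(Z),S(s)\phi\rangle\,ds
 =\lim_n\langle g_nu_{n,+},\phi\rangle=0 .
\]
Hence $P_{>\zeta}Z_+=0$.

If $\zeta>-\infty$, take $\hat\phi\in C_c^\infty(-\infty,\zeta)$ and
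$t_n^*=t_n+\lambda_n^2s_*$ with $s_*\in(\alpha,0)$. The same argument, with the
sign $-$ and $t_1=0$, gives
$\langle Z_-,\phi\rangle=\lim\langle g_nu_{n,0},\phi\rangle=0$. Hence
$P_{<\zeta}Z_-=0$.

By \eqref{feyn}, $Z=\cG_\zeta(\one_JH(Z))$. This contradicts
Proposition~\ref{rigid}.
\end{proof}

\begin{cor}\label{inout}
For each $\eps>0$ there is $A=A(\eps,p,\sigma,M)$ such that, if $u\in\cS(M)$,
$A(R,v)\ge A$, $T$ is $A$-late and $t_0\ge T$, then
\[
 \|\chi_0(\pm D/2v)w(t_0)\|_{L^2(x\ge4R)}\le\eps+\|w(T)\|_{L^2(x\ge R)} .
\]
\end{cor}
\begin{proof}
The left side is $\|\Pi_\pm^*w(t_0)\|_2$. Apply Lemma~\ref{enss} to $y=w$ and
$f=Vu+F(u)$, and bound the integral of $\langle\chi f,\Phi\rangle$ by
Proposition~\ref{small}. For the sign $+$, let $t_1\to\infty$ and use
$S(-t)w(t)\wto0$. For the sign $-$, take $t_1=T$.
\end{proof}

\section{Behavior of the remainder}

In this section $u$ is as in Theorem~\ref{main}, so that $w=\uloc$.

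\subsection{Slow spreading of mass}

Given $\eps$, take $A$ from Corollary~\ref{inout} for the class $\cS(2M)$, and
fix an $A$-late time $T$. For large $t_0$, let $R=(At_0)^{1/\sigma}$ and
$v=R/t_0$. Then $A(R,v)=A$, while $R\to\infty$ and $v\to0$ as $t_0\to\infty$. The
corollary gives
\[
 \|\chi_0(D/2v)w(t_0)\|_{L^2(x\ge4R)}\le\eps+o(1).
\]
To treat the other frequencies, consider the boosted solution
\[
 \tilde u(t,x)=e^{-i(6vx+36v^2t)}u(t,x+12vt).
\]
Its potential is $V(t,x+12vt)$, so $\tilde u\in\cS(2M)$ for large $t_0$, and $T$
is $A$-late for $\tilde u$. Apply the corollary to $\tilde u$ with the sign $-$.
Since $12vt_0=12R$ and $\chi_0((6v-\xi)/2v)=1-\chi_0(\xi/2v)$, we get
\[
 \|(1-\chi_0(D/2v))w(t_0)\|_{L^2(x\ge16R)}\le\eps+o(1).
\]
Adding the two bounds proves Theorem~\ref{main}(a).

\subsection{Localization of energy}

Assume \eqref{V1} and \eqref{H1}, and put
\[
 e_T(R)=\sup_{t\ge T}\|w_x(t)\|_{L^2(x\ge R)},\qquad
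 e(R)=\lim_{T\to\infty}e_T(R)\le2M .
\]
Let $\eps$ be small, take $A\ge1/\eps$ as in Proposition~\ref{small}, and let $T$
be $A$-late. Fix $R\ge1$ and set $v=AR^{1-\sigma}$. We apply Lemma~\ref{enss} to
$y=w_x$, with $t_0\ge T$ and with $t_1\to\infty$ or $t_1=T$. Writing
$r=S\partial_xu_+$, we have
\[
 |\cL w_x|\lesssim|V_x||u|+(|V|+|u|^4)(|w_x|+|r|).
\]

The first term contributes $O(\int\ell^{-\sigma-1}dt)=O(R^{-1})$. The terms
containing $w_x$, including the right side of \eqref{dual}, contribute
$O(\eps e_T(R))$. By Theorem~\ref{ext}, the terms containing $r$ contribute at
most a constant times
\[
 \|r\|_{L^6(t\ge T)}+\int_\R\min\Bigl(\ell(t)^{-\sigma},\
 \sup_{s\ge T}\|x^{-\sigma}r(s)\|_{L^2(x\ge R)}\Bigr)dt .
\]
This does not depend on $t_0$, and it tends to zero as $T\to\infty$. The boundary
term at $t_1=\infty$ vanishes by weak convergence. The one at $t_1=T$ is at most
$\|w_x(T)\|_{L^2(x\ge v(t_0-T))}$. Letting $t_0\to\infty$ and then $T\to\infty$,
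we find, with $\chi=\chi_0(x/R)$,
\[
 \limsup_{t_0\to\infty}\|\Pi_\pm^*\chi w_x(t_0)\|_2\lesssim R^{-1}+\eps e(R).
\]

The multiplier $1-\chi_0(\xi/2v)-\chi_0(-\xi/2v)$ is supported in $|\xi|\le4v$.
Applied to $\chi w_x=\partial_x(\chi w)-\chi_xw$, it gives a function of norm
$O(v+R^{-1})$. For a suitable $\eps$, we conclude that
\[
 e(4R)\le CR^{1-\sigma}+\tfrac18e(R)\qquad(R\ge1).
\]
Since $4^{\sigma-1}\le4$, iteration gives $e(R)\lesssim R^{1-\sigma}$. This is
Theorem~\ref{main}(c).

\subsection{Unique continuation}

The next lemma is a half-line version of the theorems of \cite{KPV,IK}, based on
a Carleman inequality as in \cite{KS}. We include a proof because nothing is
assumed at $x=0$.

\begin{lemma}\label{uc}
Let $Y\in L^\infty((0,1);L^2(0,\infty))$ satisfy $|\cL Y|\le W|Y|$ on
$(0,1)\times(0,\infty)$. Suppose that for every $a>0$ we have $Y\in L^6$ and
$W\in L^{3/2}$ on $(0,1)\times(a,\infty)$, and that
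$\|Y(t)\|_{L^2(a,\infty)}\to0$ as $t\to0$ and as $t\to1$. Then $Y=0$.
\end{lemma}
\begin{proof}
Fix $a>0$, and let $y=\chi_0(x/a)Y$, extended by zero to $\R^2$. Then
$\cL y=qy+f_0$, where $q\in L^{3/2}$ vanishes wherever $y$ does. Here
$f_0=f_1+\partial_xf_2$, with $f_1,f_2\in L^\infty_tL^2_x$ supported in
$[0,1]\times[a,2a]$.

For $\gamma\ge0$, a symbol $m$ and $0<t<1$, put
$S_\gamma(t)=e^{-it(D+i\gamma)^2}$ and
\[
 \cT^\gamma_mf(t)=-i\int_0^tS_\gamma(t-s)m(D)f(s)\,ds
 +i\int_t^1S_\gamma(t-s)(1-m(D))f(s)\,ds .
\]
For $m_0=\one_{\xi<0}$ the multipliers are bounded by $1$. Up to phases, their
kernels are $k_\gamma$ and $\overline{k_\gamma}$. By \eqref{ker}, interpolation
and the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{carl}
 \|\cT^\gamma_{m_0}f\|_{L^6}\le C\|f\|_{L^{6/5}},\qquad
 \|\cT^\gamma_{m_0}(e^{\gamma x}f_0)\|_{L^6(x>3a)}\le C(1+\gamma)e^{2a\gamma},
\end{equation}
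with $C$ independent of $\gamma$.

We first show that $e^{\gamma x}y\in L^6$ for every $\gamma$. Let
$m(\xi)=\pi^{-1/2}\int_\xi^\infty e^{-r^2}dr$, which is entire. Since $y$
vanishes at $t=0$ and $t=1$, we have $y=\cT^0_m(qy+f_0)$. Shifting the contour
gives $e^{\gamma x}\cT^0_m=\cT^\gamma_{m(\cdot+i\gamma)}e^{\gamma x}$. The symbol
$m(\xi+i\gamma)-m_0(\xi)$ has Gaussian decay, so
$\cT^\gamma_{m(\cdot+i\gamma)}-\cT^\gamma_{m_0}$ maps $L^1_tH^{-1}_x$ to
$L^\infty_tH^1_x$. Thus \eqref{carl} also holds for
$\cT^\gamma_{m(\cdot+i\gamma)}$, with constants depending on $\gamma$. For
$b\ge3a$, the function $y_b=\one_{x>b}y$ satisfies
\[
 y_b=\one_{x>b}\cT^0_m(qy_b)+\one_{x>b}\cT^0_m(\one_{x\le b}qy+f_0).
\]
The last term lies in $L^6\cap e^{-\gamma x}L^6$. For large $b$, the map
$z\mapsto\one_{x>b}\cT^0_m(\one_{x>b}qz)$ is a contraction on both spaces. The
Neumann series gives $e^{\gamma x}y\in L^6$.

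As $\gamma$ is arbitrary, we may take the Fourier transform of $e^{\gamma x}y$ in
$x$. Solving the resulting ordinary differential equation, from $t=0$ for $\xi<0$
and from $t=1$ for $\xi>0$, gives
$e^{\gamma x}y=\cT^\gamma_{m_0}(e^{\gamma x}\cL y)$. So for $b\ge3a$,
\[
 \|e^{\gamma x}y\|_{L^6(x>b)}
 \le C\|q\|_{L^{3/2}(x>b)}\|e^{\gamma x}y\|_{L^6(x>b)}+C'e^{b\gamma},
\]
with $C,C'$ independent of $\gamma$. If $C\|q\|_{L^{3/2}(x>b)}\le1/2$, letting
$\gamma\to\infty$ shows that $y$, and hence $q$, vanishes for $x>b$. The
condition holds for large $b$. By continuity of $\|q\|_{L^{3/2}(x>b)}$ in $b$,
the conclusion extends down to $b=3a$. Since $a$ is arbitrary, $Y=0$.
\end{proof}

\subsection{The self-similar scale}

Let $\sigma=2$ and $\lambda_n\to\infty$. Put
$u_n(t,x)=\lambda_n^{1/2}u(\lambda_n^2t,\lambda_nx)$, and define $w_n$ in the
same way. To prove Theorem~\ref{main}(b), it suffices to show that a subsequence
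of $w_n(1)$ tends to zero in $L^2(a,\infty)$ for every $a>0$.

On $x>0$ we have $|\cL u_n|\lesssim(x^{-2}+|u_n|^4)|u_n|$. The quantity
$A(R,v)=vR$ is now scale invariant, and each set $\{t\ge0,\ x\ge a(1+t)\}$ is
covered by finitely many cones with $vR\ge A_0$. By Theorem~\ref{ext}, $u_n$ is
bounded in $L^6$ on each such set. The equation then gives equicontinuity against
test functions. So $u_n(t)\wto U(t)$ in $L^2(0,\infty)$ for every $t$, and $U$ is
weakly continuous.

Fix $t,a>0$, and apply Corollary~\ref{inout} with $t_0=\lambda_n^2t$,
$R=a\lambda_n/4$ and $v=A/R$. It shows that on $(a,\infty)$, $w_n(t)$ is within
$2\eps+o(1)$ of a sequence that is bounded in $L^2$ and has frequencies in
$|\xi|\le16A/a$. Part (a) gives tightness. Hence $w_n(t)$ is precompact in
$L^2(a,\infty)$. Moreover $u_n(t)-w_n(t)\to0$ in $L^2_\loc$, since a free wave
has vanishing mass in $|x|\le C\sqrt t$.

It follows that $w_n(t)\to U(t)$ in $L^2(a,\infty)$, and that $u_n\to U$ in
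$L^2_\loc((0,\infty)^2)$. Consequently
\begin{equation}\label{Ulim}
 |\cL U|\lesssim(x^{-2}+|U|^4)|U|,\qquad
 \lim_{A\to\infty}\sup_{t>0}\|U(t)\|_{L^2(x\ge A\sqrt t)}=0,
\end{equation}
where the second statement comes from (a). Define $Y$ on $(0,1)\times(0,\infty)$
by the pseudoconformal transformation
\[
 U(t,x)=(1+t)^{-1/2}e^{ix^2/4(1+t)}\,Y\Bigl(\frac t{1+t},\frac x{1+t}\Bigr).
\]
It preserves the differential inequality in \eqref{Ulim}, and it maps
$\{x>a(1+t)\}$ onto $(0,1)\times(a,\infty)$ with equal $L^6$ norms. Since
$(1+t)/\sqrt t\to\infty$ both as $t\to0$ and as $t\to\infty$, \eqref{Ulim} shows
that $Y$ vanishes in $L^2(a,\infty)$ at both endpoints. Lemma~\ref{uc}, with
$W=C(x^{-2}+|Y|^4)$, gives $Y=0$. Hence $U(1)=0$, and the proof of
Theorem~\ref{main} is complete.

\section{Proof of Theorem~\ref{sharp}}

Fix $0\le V_0\in C_c^\infty(-1,1)$ with $\int V_0=1$, and take $V=-V_0(x)/\lambda$.
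For $\|u\|_2=1$, write the energy as $E=E_1+E_2+E_3$, where
\[
 E_1=\int|u_x|^2,\qquad E_2=\int V|u|^2,\qquad E_3=\frac2{p+1}\int|u|^{p+1}.
\]
Since $\|u\|_\infty^2\le\|u_x\|_2$, the condition $E\le0$ gives
$E_1\le\lambda^{-1}E_1^{1/2}$, and therefore
\begin{equation}\label{flat}
 \|u_x\|_2\le\lambda^{-1},\qquad\|u\|_\infty^2\le\lambda^{-1}.
\end{equation}
By dilating a Gaussian, we can choose a real Schwartz function $Q$ with
$\|Q\|_2=1$ and $\int(Q'^2+\frac13Q^6)<Q(0)^2$. Then
$Q_\lambda=\lambda^{-1/2}Q(\cdot/\lambda)$ satisfies $\lambda^2E\le-2c$ for some
$c>0$ and all large $\lambda$.

\subsection{The bound on the energy}

Let $\lambda$ be constant and $u(0)=Q_\lambda$. The energy is conserved, so
\eqref{flat} holds and $\max_{|x|\le1}|u(t)|^2\ge2c/\lambda$ for all $t$. As
$u_+\in H^1$, we have $\|S(t)u_+\|_\infty\to0$. For large $t$, therefore,
\[
 \max_{|x|\le1}|\uloc|^2\ge c/\lambda,\qquad\|\uloc\|_2\le2,\qquad
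 \|\partial_x\uloc\|_2\le2/\lambda .
\]
Take $\lambda=16(R+1)/c$. The Cauchy--Schwarz inequality gives
\[
 \frac c{4\lambda}\le|\uloc(t,R)|^2\le4\|\partial_x\uloc(t)\|_{L^2(x\ge R)} .
\]
This proves (ii).

\subsection{The bound on the mass}

Choose $\tau_k\uparrow\infty$ such that $\varrho(t)^2\le4^{-k}t$ for
$t\ge\tau_k$, and put
\[
 b(\tau)=\tau^{-2}+\sum_{k\ge1}2^{-k}\operatorname{sech}(\tau-\tau_k).
\]
For $\tau\ge2$ we have $|b'|\le b\le2$. Also $b\to0$ and
$\int_2^\infty b^{2/3}\,d\tau<\infty$. Let $\lambda(t)=e^{\tau(t)}$ solve
$\lambda\lambda'=b(\tau)$ with $\tau(0)=\tau_0$, where $\tau_0$ is large. Then
$\lambda\uparrow\infty$. Using $b(\tau')\ge b(\tau)e^{\tau'-\tau}$ for
$\tau'\le\tau$, we find
\begin{equation}\label{lam}
 t\,b(\tau)\le\lambda(t)^2\le e^{2\tau_0}+4t .
\end{equation}

For large $T$, solve \eqref{NLS} backward on $[0,T]$ from
$u(T)=Q_{\lambda(T)}$. Since $E'=-(\lambda'/\lambda)E_2\ge0$, the energy is
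negative on $[0,T]$ and \eqref{flat} holds there. Moreover,
\[
 \frac d{d\tau}(\lambda^2E)=\lambda^2(2E_1+E_2+2E_3).
\]
We cancel the right side with a localized virial term, as in \cite{RS}. Let
$\omega$ be smooth, with $\omega(r)=r$ on $[-1,1]$, $0\le\omega'\le1$ and
$\omega'$ compactly supported. Put
\[
 \Lambda=\lambda b^{-1/3},\qquad \varphi=\Lambda\,\omega(x/\Lambda),\qquad
 P=\int\varphi\operatorname{Im}(\bar uu_x)\,dx .
\]
By \eqref{flat}, $|bP|\lesssim b^{2/3}$. The virial identity reads
\[
 \frac{dP}{dt}=\int\Bigl[\varphi_x\Bigl(2|u_x|^2+\frac{p-1}{p+1}|u|^{p+1}\Bigr)
 -\frac12\varphi_{xxx}|u|^2-xV_x|u|^2
 +\varphi_t\operatorname{Im}(\bar uu_x)\Bigr]dx .
\]
Here $|\varphi_{xxx}|\lesssim b^{2/3}\lambda^{-2}$ and
$|\varphi_t|\lesssim b^{2/3}\lambda^{-1}$. By \eqref{flat},
\[
 -\int xV_x|u|^2=E_2+\int xV\partial_x|u|^2=E_2+O(\lambda^{-5/2}),\qquad
 E_3\lesssim\lambda^{-(p-1)/2}.
\]
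Since $b\,d/d\tau=\lambda^2\,d/dt$ and $|b'|\le b$, we obtain
\[
 \frac d{d\tau}(\lambda^2E-bP)
 \ge-C\bigl(b^{2/3}+e^{-\tau/2}+(p-5)e^{-(p-5)\tau/2}\bigr).
\]
The right side is integrable in $\tau$. If $\tau_0$ is large enough,
independently of $T$, it follows that $\lambda(0)^2E(0)\le-c$. In particular,
$\int V_0|u(0)|^2\ge c/\lambda(0)$.

These solutions are bounded in $L^\infty_tH^1_x\cap W^{1,\infty}_tH^{-1}_x$. As
$T\to\infty$, a subsequence converges locally uniformly to a global solution $u$.
It is nonzero by the last inequality, and it satisfies \eqref{flat}. Since
$\|u_x(t)\|_2\to0$, we have $u_+=0$. Furthermore,
\[
 \int_{|x|\le r}|u(t)|^2\,dx\le\frac{2r}{\lambda(t)} .
\]
By \eqref{lam} and $b\ge\tau^{-2}$, we have $\lambda(t)\gtrsim\sqrt t/\log t$ for
large $t$. This proves the assertion for $r=t^\kappa$. Finally, define $t_k$ by
$\tau(t_k)=\tau_k$. For large $k$, \eqref{lam} gives $t_k\ge\tau_k$ and
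$\lambda(t_k)^2\ge2^{-k}t_k$. Hence
$\varrho(t_k)/\lambda(t_k)\le2^{-k/2}\to0$, which proves (i).\qed

\end{document}
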